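\documentclass[11pt, oneside]{article}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\numberwithin{equation}{section}

\title{The $L^2$ metric for hyperbolic 2-monopoles from the sphere at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franchetti and Harland have recently expressed the complex $L^2$ metric on the moduli space of charge 2, mass $\frac12$ hyperbolic monopoles in terms of elliptic integrals. In this paper we give a much shorter proof of their result, in which every step can be done by hand. We show that the gauge fixing condition is solved by varying the ADHM matrix while keeping its complex conjugate fixed, and that the resulting $L^2$ density is a Laplacian. The metric is therefore an integral over the sphere at infinity, which for charge 2 is easily evaluated. We find that the real part of the metric is positive definite. In particular the metric is non-degenerate, and it is Riemannian on the space of inversion symmetric monopoles.
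\end{abstract}

\tableofcontents

\section{Introduction}
Hyperbolic monopoles of half-integer mass are circle-invariant instantons \cite{atiyah}, and so they can be studied with the ADHM construction \cite{adhm,braamaustin}. The case of mass $\frac12$ is especially tractable and has produced many explicit solutions \cite{mantonsutcliffe,bcs}. The geometry of the moduli spaces has been harder to understand, because in Coulomb gauge the integral defining the $L^2$ metric diverges \cite{braam}. Franchetti--Harland \cite{fh24} showed that it converges if one uses instead a complex gauge fixing condition due to Figueroa-O'Farrill--Gharamti \cite{fg}. The outcome is a complex symmetric bilinear form $g$ on the moduli space.

In \cite{fh26} the same authors computed $g$ for charge 2 and mass $\frac12$, obtaining the hyperbolic counterpart of the Atiyah--Hitchin metric \cite{ah}. As far as we know theirs is the only derivation, and it is a long one. They convert the harmonic spinors of Jackiw--Rebbi \cite{jr} into zero modes, find the gauge transformations that implement the discrete symmetries, and match the zero modes with motions of the monopole by comparing Higgs fields. This leaves two triple integrals of large rational functions, which are brought to standard form by residues at fourth order poles and a passage from a genus 2 curve to an elliptic one.

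In this article we prove the same result without constructing any spinor or writing out any monopole field. A monopole of charge $n$ and mass $\frac12$ is described by a complex matrix $\alpha$, or equivalently by a real symmetric $n\times n$ matrix $T(\xi)=\xi^\mu T_\mu$ depending linearly on $\xi\in\R^{1,3}$. Our first observation is that the gauge fixing condition holds for the complex variations in which $\alpha$ moves and $\bar\alpha$ does not. The second is that, if $S$ is the corresponding variation of $T$, then
\begin{equation}\label{boundary}
g=-\frac14\int_{S^2}\tr\big(S_\mu\,T(1,\ell)^{-1}S^\mu\,T(1,\ell)^{-1}\big)\,\dd^2\ell .
\end{equation}
Both facts hold for every charge, and each is a short matrix calculation at a single point. For $n=2$ what remains is algebra with Pauli matrices and integrals of the reciprocal of a quadratic form over $S^2$.

This yields the main result: the form $g$ is given on the whole eight-dimensional moduli space by \eqref{metric} and \eqref{elliptic}. It is non-degenerate and nowhere real, and it restricts to a Riemannian metric on the inversion symmetric monopoles. We prove somewhat more than is stated in \cite{fh26}, namely that the real part of $g$ is positive definite. There are two possible signs in the gauge fixing condition, which give complex conjugate forms. We obtain the formulae of \cite{fh26} exactly, except that we find them to belong to the sign opposite to the one named there.

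Several ingredients come from earlier work. Real symmetric matrices were used to describe these monopoles by Manton--Sutcliffe \cite{mantonsutcliffe}, and our charge 2 data are those of Sutcliffe \cite{sutcliffe22}. The expression for instanton zero modes in terms of ADHM data is standard. The idea that their inner product is a Laplacian is due to Corrigan, see \cite{osborn,dhkm}. Our identity \eqref{laplacian} is a hyperbolic version of his, and it also extends Ward's expression \cite{ward} for the energy density as a Laplacian. We prove it from scratch. The only results that we quote are the basic facts from \cite{fh24} needed to define $g$, and the ADHM description of mass $\frac12$ monopoles. No result of \cite{fh26} is used.

The article is organised as follows. Section \ref{setup} fixes notation and describes the moduli space. In Section \ref{zeromodes} we solve the gauge fixing condition and prove \eqref{boundary}. The charge 2 metric is computed in Section \ref{computing} and its asymptotic form in Section \ref{asymptotics}. Section \ref{conclusions} contains some closing remarks. Two appendices translate our parameters and formulae into those of \cite{fh26}.

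\section{Setting up the problem}\label{setup}
\subsection{Conventions for hyperbolic space and matrices}
Greek indices run from 0 to 3 and are raised with the metric of signature $(+,-,-,-)$, while $j,k,l$ run from 1 to 3. We realise $H^3$ as the hyperboloid $\xi_\mu\xi^\mu=1$, $\xi^0>0$, with base point $o=(1,0,0,0)$. If $\sigma_0=1$ and $\sigma_j$ are the Pauli matrices, each point can be written as $\xi^\mu\sigma_\mu=hh^\dagger$ with $h\in SL(2,\C)$. Upper half-space coordinates $(x,y,\rho)$ correspond to
\begin{equation}\label{halfspace}
h=\frac1{\sqrt\rho}\begin{pmatrix}\rho&\bar z\\0&1\end{pmatrix},\quad z=x+iy,\qquad
\xi=\frac1\rho\left(\frac{|z|^2+\rho^2+1}2,\,x,\,y,\,\frac{|z|^2+\rho^2-1}2\right).
\end{equation}
The orientation is $\dd x\wedge\dd y\wedge\dd\rho$, which at $o$ equals $\dd\xi^1\wedge\dd\xi^2\wedge\dd\xi^3$. Rotations and boosts are generated by
\begin{equation}
X_j=\varepsilon_{jkl}\,\xi^k\frac{\partial}{\partial\xi^l},\qquad Y_j=\xi^0\frac{\partial}{\partial\xi^j}+\xi^j\frac{\partial}{\partial\xi^0},
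\end{equation}
which are the Killing vector fields so named in \cite{fh26}.

We write a complex $2n\times2n$ matrix as $R=\sum_\mu\sigma_\mu\otimes R_\mu$ and set
\begin{equation}
R(\xi)=\xi^\mu R_\mu,\qquad \tilde R=\sigma_0\otimes R_0-\sum_j\sigma_j\otimes R_j .
\end{equation}
Identity factors in tensor products are usually omitted, and $\tr$ is reserved for the trace of the $n\times n$ factor. We call $R$ \emph{block symmetric} if each $R_\mu$ is symmetric. In that case $\tilde R=\epsilon^TR^T\epsilon$, where $\epsilon=i\sigma_2$. Finally let $(e_a)_{a=1}^4=(\sigma_1,\sigma_2,\sigma_3,i)$, acting on the first factor. Since $\sum_j\sigma_jR\sigma_j=4R_0-R$, any $R$ satisfies
\begin{equation}\label{fierz}
\sum_ae_aRe_a^\dagger=\sum_ae_a^\dagger Re_a=4R_0,\qquad
\sum_ae_aRe_a=\sum_ae_a^\dagger Re_a^\dagger=2\tilde R .
\end{equation}

\subsection{Definition of the $L^2$ metric}\label{definition}
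The following definitions and facts are from \cite{fh24}. Let $(A,\Phi)$ be an $SU(2)$ solution of $\dd^A\Phi=*F$ on $H^3$ with charge $n$ and mass $\frac12$. Then $B=A-\Phi\,\dd\theta$ is an instanton on $H^3\times S^1$ which extends to $S^4$. A complex tangent vector to the unframed moduli space $\cM^u$ is an $\mathfrak{sl}(2,\C)$-valued solution of
\begin{equation}\label{linbog}
\dd^A\phi+[a,\Phi]=*\dd^Aa,
\end{equation}
taken modulo the pairs $(\dd^A\chi,[\Phi,\chi])$. Here $a-\phi\,\dd\theta$ and $\chi$ must extend smoothly and circle-invariantly to $S^4$. For the framed moduli space $\cM^f$, which has dimension $4n$, one divides only by those $\chi$ with $\int\Tr(\dd^A\chi\wedge F)=0$. Each complex tangent vector to $\cM^f$ has exactly one representative $u=(a,\phi)$ obeying
\begin{equation}\label{gaugefixing}
*\dd^A{*a}+[\Phi,\phi]=-2i\phi
\end{equation}
\cite[Theorem 1]{fh24}, and the $L^2$ metric is defined on these representatives by
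\begin{equation}\label{L2}
g(u,u)=-\frac12\int_{H^3}\Tr(a\wedge*a+\phi*\phi).
\end{equation}
It is invariant under orientation-preserving isometries of $H^3$. Changing the sign on the right of \eqref{gaugefixing} replaces $g$ by its complex conjugate.

The kernel of $T\cM^f\to T\cM^u$ is spanned by $Y_0=(\dd^A\Phi,0)$. This pair obeys \eqref{gaugefixing} by the Bianchi identity, and its square is the energy,
\begin{equation}\label{energy}
g(Y_0,Y_0)=\pi n .
\end{equation}
As in \cite{fh26}, we lift tangent vectors from $\cM^u$ to $\cM^f$ by requiring them to be orthogonal to $Y_0$. This is the real condition $\int\Tr(a\wedge F)=0$, so real vectors have real lifts.

\subsection{ADHM data}\label{adhmdata}
Let $\alpha=(\alpha_1,\alpha_2)$ be a complex $(n+1)\times2n$ matrix such that
\begin{equation}
T=\alpha^\dagger\alpha
\end{equation}
is block symmetric, and such that $T(\xi)$ is positive definite for all $\xi\neq0$ in the closed forward light cone. The $T_\mu$ are then real. Also $\alpha$ has rank $n+1$, since otherwise the pencil $\bar z\alpha_1+\alpha_2$ would have a kernel for some $z\in\C\cup\{\infty\}$, and $T(\xi)$ would be singular at a null vector. Define
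\begin{equation}\label{Delta}
\Delta=\frac{e^{i\theta\Gamma/2}}{\sqrt2}\begin{pmatrix}\alpha h\\ \overline{\alpha h}\,\epsilon\end{pmatrix},\qquad \Gamma=\begin{pmatrix}1_{n+1}&0\\0&-1_{n+1}\end{pmatrix}.
\end{equation}
With $R=h^\dagger Th$ we have $\Delta^\dagger\Delta=\frac12(R+\tilde R)=T(\xi)$, and we put $G=T(\xi)^{-1}$. The rank 2 bundle $\ker\Delta^\dagger$ depends on $h$ only through $\xi$. In an orthonormal frame of the form $U=e^{i\theta\Gamma/2}U(\xi)$ its induced connection is
\begin{equation}
B=U^\dagger\dd U=A-\Phi\,\dd\theta,\qquad\Phi=-\tfrac i2U^\dagger\Gamma U .
\end{equation}
For $h$ as in \eqref{halfspace} and $\zeta=\rho e^{i\theta}$,
\begin{equation}\label{standard}
\sqrt{2\rho}\;\Delta\,e^{i\theta\sigma_3/2}=\begin{pmatrix}\zeta\alpha_1&\bar z\alpha_1+\alpha_2\\-z\bar\alpha_1-\bar\alpha_2&\bar\zeta\bar\alpha_1\end{pmatrix}
\end{equation}
is an ordinary ADHM matrix on $\R^4=\{(z,\zeta)\}$, whose coefficients are complex rather than quaternionic. So $B$ extends to a circle-invariant $SU(2)$ instanton on $S^4$. By the theorem of Braam--Austin \cite{braamaustin}, these instantons are precisely the monopoles of charge $n$ and mass $\frac12$; see \cite[Section 3]{bcs} for this case of their result.

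Replacing $\alpha$ by $k\alpha r$, with $k\in U(n+1)$ and $r\in GL(n,\R)$, gives a gauge equivalent monopole and sends $T_\mu$ to $r^TT_\mu r$. Replacing $\alpha$ by $\alpha\gamma$, with $\gamma\in SL(2,\C)$, pulls back both the monopole and the function $T(\xi)$ by the isometry $h\mapsto\gamma h$. A variation $\dot\alpha$ for which $\dot T$ is block symmetric preserves the ADHM equation to first order, so it gives a tangent vector to $\cM^u$. This vector depends only on $\dot T$, because $\alpha$ is surjective and so $\dot T=0$ forces $\dot\alpha=k\alpha$ with $k$ anti-hermitian. We denote it by $[\dot T]$ and extend the notation complex linearly. A Killing vector field $V$ then generates the tangent vector $[VT]$, where $V$ differentiates the function $T(\xi)$, and
\begin{equation}\label{trivial}
[r^TT+Tr]=0\qquad\text{for all complex $n\times n$ matrices $r$.}
\end{equation}

These symmetries allow us to check any covariant pointwise identity at $\xi=o$, $\theta=0$, assuming that $T_0=1$. We call this the \emph{normalised point}. Near it we use the normal coordinates $x^a$ given by $h=\exp(\frac12x^j\sigma_j)$ and $\theta=x^4$. Since $\bar h\epsilon=\epsilon h^{\dagger-1}$, at the normalised point
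\begin{equation}\label{derivs}
\partial_a\Delta=\tfrac12\Gamma\Delta e_a,\quad \partial_a^2\Delta=\pm\tfrac14\Delta,\quad \partial_jG=-T_j,\quad\partial_4G=0,\quad UU^\dagger=1-\Delta\Delta^\dagger .
\end{equation}
There we also define
\begin{equation}
L=U^\dagger\Gamma\Delta,\qquad M=\Delta^\dagger\Gamma\Delta=\sum_j\sigma_j\otimes T_j=T-1=1-\tilde T .
\end{equation}
The usual formula $U^\dagger\dd\Delta\wedge G\,\dd\Delta^\dagger U$ for the curvature of $B$ gives
\begin{equation}\label{curvature}
F_{jk}=\tfrac i2\varepsilon_{jkl}L\sigma_lL^\dagger,\qquad D_j\Phi=\tfrac i2L\sigma_jL^\dagger ,
\end{equation}
where $D_a$ is the covariant derivative. So $\dd^A\Phi=*F$ holds with our orientation.

\subsection{The moduli space of 2-monopoles}\label{twomonopoles}
Now let $n=2$. The function $\det T(\xi)$ tends to infinity on $H^3$, so after an isometry it has a minimum at $o$. We can also arrange that $T_0=1$, and then $\tr T_j=0$ because $o$ is a critical point. Thus $(T_1,T_2,T_3)$ is a linear map from $\R^3$ to the real span of $\sigma_1,\sigma_3$. Its singular value decomposition, carried out with a rotation of $H^3$ and some $r\in O(2)$, gives
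\begin{equation}\label{reference}
T(\xi)=\xi^0+p\,\xi^1\sigma_1+q\,\xi^3\sigma_3,\qquad0\le p\le q .
\end{equation}
The eigenvalues of $T=1+p\,\sigma_1\otimes\sigma_1+q\,\sigma_3\otimes\sigma_3$ are $1\pm p\pm q$. Since $T$ is semi-definite of rank 3, and $T(\xi)$ is definite on null vectors,
\begin{equation}
p+q=1,\qquad\tfrac12\le q<1 .
\end{equation}
It is therefore enough to compute $g$ at this one-parameter family. We show in Appendix \ref{jnr} that it is the reference family of \cite{fh26}, whose parameter $x_0\ge\sqrt3$ is given by
\begin{equation}\label{x0}
p=\frac2{x_0^2+1},\qquad q=\frac{x_0^2-1}{x_0^2+1}.
\end{equation}

The substitution $\alpha\mapsto\bar\alpha\epsilon$ exchanges the two rows of \eqref{Delta}, up to a sign and $(h,\theta)\mapsto(h^{\dagger-1},-\theta)$. So it inverts the monopole about $o$, and it sends $T$ to $\tilde T$. For \eqref{reference} we have $\tilde T(\xi)=\epsilon^TT(\xi)\epsilon$, so these monopoles are inversion symmetric about $o$. They have no second centre of inversion, or their energy density would be invariant under a translation. Hence the space $\cM^I$ of inversion symmetric monopoles is the $SO(3)$ orbit of the family \eqref{reference}.

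\section{Explicit zero modes}\label{zeromodes}
In this section the charge $n$ is arbitrary. We first produce solutions of \eqref{linbog} and \eqref{gaugefixing}, and then compute their $L^2$ products.

\subsection{Solving the gauge fixing condition}
We call a matrix $S$ \emph{admissible} if it is block symmetric and of the form $S=\alpha^\dagger c$. The second condition means that $v^\dagger S=0$ for all $v\in\ker T$, and it determines $c$.

The variation $\dot\alpha=c$ has $\dot T=S+S^\dagger$, which is block symmetric. Let $\Delta_c$ be \eqref{Delta} with $c$ in place of $\alpha$. Taking $\dot U=-\Delta G\Delta_c^\dagger U$, the variation of $B$ is
\begin{equation}
\dot B_c=U^\dagger\big(\Delta_cG\,\dd\Delta^\dagger-\dd\Delta\,G\Delta_c^\dagger\big)U .
\end{equation}
This solves the linearised equations, and by \eqref{standard} it extends smoothly and invariantly to $S^4$. The same is therefore true of its part which is complex linear in $c$,
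\begin{equation}\label{zeromode}
b=\tfrac12(\dot B_c-i\dot B_{ic})=U^\dagger\big(CG\,\dd\Delta^\dagger-\dd\Delta\,GC'\big)U,
\end{equation}
where $C=\frac12(1+\Gamma)\Delta_c$ and $C'=\frac12\Delta_c^\dagger(1-\Gamma)$. We write $b=a-\phi\,\dd\theta$ and $u_S=(a,\phi)$. As a tangent vector to $\cM^u$, $u_S$ is $\frac12[S+S^\dagger]-\frac i2[iS-iS^\dagger]=[S]$.

We claim that $u_S$ satisfies the gauge fixing condition \eqref{gaugefixing}. To prove this we write
\begin{equation}
b_a=NZ_a^\dagger-Z_aN',\qquad N=U^\dagger C,\quad N'=C'U,\quad Z_a=U^\dagger\partial_a\Delta\,G ,
\end{equation}
and work at the normalised point. There $Z_a=\frac12Le_a$, and the definitions give
\begin{equation}\label{Cfacts}
\begin{gathered}
\Gamma C=C,\quad C'\Gamma=-C',\quad C'C=0,\quad\Delta^\dagger C=\tfrac12S,\quad C'\Delta=\tfrac12\tilde S,\\
\partial_aC=\tfrac12Ce_a,\qquad\partial_aC'=-\tfrac12e_a^\dagger C' .
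\end{gathered}
\end{equation}
For any matrix function $R$ we have $D_a(U^\dagger R)=U^\dagger\partial_aR-Z_a\Delta^\dagger R$. Using this rule and its adjoint, together with \eqref{fierz} and \eqref{derivs}, we find
\begin{gather}
D_aN=\tfrac12Ne_a-\tfrac14Le_aS,\qquad D_aN'=-\tfrac12e_a^\dagger N'-\tfrac14\tilde Se_a^\dagger L^\dagger,\\
\sum_aD_aZ_a=-\tfrac14\sum_aLe_aMe_a-\tfrac12LM=-\tfrac12L(\tilde M+M)=0 .
\end{gather}
Since $\tilde S_0=S_0$, it follows that
\begin{equation}
\sum_aD_ab_a=NL^\dagger+LN'+\tfrac18\sum_aLe_a(\tilde S-S)e_a^\dagger L^\dagger=NL^\dagger+LN'=2i\,b_4 .
\end{equation}
As $b_4=-\phi$ and $D_4b_4=[\Phi,\phi]$, this is \eqref{gaugefixing}.

The simplest admissible matrix is $T$ itself. For $S=T$ we have $N=\frac12L$ and $N'=-\frac12L^\dagger$, so that $b_j=\frac12L\sigma_jL^\dagger$ and $b_4=0$. Comparison with \eqref{curvature} shows that
\begin{equation}\label{Y0}
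u_{iT}=Y_0 .
\end{equation}

\subsection{Reduction to the sphere at infinity}
Let $S$ be admissible and set $\Psi(\xi)=\tr(S_\mu GS^\mu G)$. We claim that
\begin{equation}\label{laplacian}
\sum_a\Tr(b_a^2)=-\tfrac14\nabla^2\Psi ,
\end{equation}
where the components refer to an orthonormal frame and $\nabla^2$ is the Laplacian of $H^3$.

We again work at the normalised point. From $UU^\dagger=1-\Delta\Delta^\dagger$ and \eqref{Cfacts},
\begin{equation}
L^\dagger L=\tilde TT,\qquad L^\dagger N=\tfrac12\tilde TS,\qquad N'L=-\tfrac12\tilde ST,\qquad N'N=-\tfrac14\tilde SS .
\end{equation}
Put $P=\tilde TS$ and $P'=\tilde ST$. Squaring $b_a=\frac12(Ne_a^\dagger L^\dagger-Le_aN')$ and applying \eqref{fierz} gives
\begin{equation}\label{square}
\begin{split}
16\sum_a\Tr(b_a^2)&=\sum_a\Tr\big((e_a^\dagger P)^2+(e_aP')^2+2e_a^\dagger\tilde TTe_a\tilde SS\big)\\
&=4\tr(P_\mu P^\mu)+4\tr(P'_\mu P'^\mu)+16\tr(T_\mu T^\mu S_\nu S^\nu).
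\end{split}
\end{equation}
To simplify the first two terms we note that any block symmetric $R$, $R'$ satisfy
\begin{equation}\label{detidentity}
\tr\big((RR')_\mu(RR')^\mu\big)=\tr(R_\mu R'_\nu R^\mu R'^\nu).
\end{equation}
For $n=1$ this says that $\det RR'=\det R\det R'$. In general, both sides are combinations of the traces $\tr(R_\kappa R'_\lambda R_\mu R'_\nu)$ with coefficients independent of $n$. By transposition and cyclicity such a trace is unchanged by $\kappa\leftrightarrow\mu$ and by $\lambda\leftrightarrow\nu$, just as it is for $n=1$. So the case $n=1$ implies \eqref{detidentity} for all $n$, and \eqref{square} becomes
\begin{equation}\label{density}
4\sum_a\Tr(b_a^2)=2\tr(T_\mu S_\nu T^\mu S^\nu)+4\tr(T_\mu T^\mu S_\nu S^\nu).
\end{equation}
Now regard $\Psi$ as a function on the interior of the forward cone in $\R^{1,3}$. Since $\partial G/\partial\xi^\mu=-GT_\mu G$, the right hand side of \eqref{density} is $\Box\Psi$ at $o$. In terms of $s=(\xi_\mu\xi^\mu)^{1/2}$ the wave operator is $\Box=\partial_s^2+3s^{-1}\partial_s-s^{-2}\nabla^2$. The radial terms annihilate $\Psi$, because it is homogeneous of degree $-2$. This proves \eqref{laplacian}.

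It remains to integrate. The function $\Psi$ is smooth up to the light cone, and at $\xi=(\cosh r,\ell\sinh r)$, $\ell\in S^2$, it equals $\Psi(1,\ell\tanh r)/\cosh^2r$. So $\sinh^2r\,\partial_r\Psi\to-2\Psi(1,\ell)$ uniformly as $r\to\infty$, and the divergence theorem gives
\begin{equation}\label{boundary2}
g(u_S,u_S)=\frac18\int_{H^3}\nabla^2\Psi=-\frac14\int_{S^2}\Psi(1,\ell)\,\dd^2\ell .
\end{equation}
This is the formula \eqref{boundary}.

\section{Computing the $L^2$ metric}\label{computing}
\subsection{A symmetry-generated basis}
We return to the 2-monopoles \eqref{reference}. The kernel of $T$ is spanned by the antisymmetric tensor $v\in\C^2\otimes\C^2$, which satisfies $v^\dagger(\sigma_j\otimes1)=-v^\dagger(1\otimes\sigma_j)$. Hence a block symmetric $S$ is admissible if and only if
\begin{equation}\label{admissible}
S_0=\sigma_1S_1+\sigma_2S_2+\sigma_3S_3 .
\end{equation}
By \eqref{trivial} with $r=\frac12$, $\frac12\sigma_1$, $-\frac12\epsilon$, $\frac12\sigma_3$, the class $[\dot T]$ does not change if we add to $\dot T$ multiples of $T$ or of
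\begin{equation}
O_1=\xi^0\sigma_1+p\,\xi^1,\qquad O_2=p\,\xi^1\sigma_3-q\,\xi^3\sigma_1,\qquad O_3=\xi^0\sigma_3+q\,\xi^3 .
\end{equation}
We use this freedom to make each variation admissible. Let $X_0=\partial/\partial x_0=p^2x_0\,\partial/\partial q$ be the vector along the family. The result is
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&\dot T(\xi)&\text{added}&S(\xi)\\\hline
X_0&p^2x_0(\xi^3\sigma_3-\xi^1\sigma_1)&0&p^2x_0(\xi^3\sigma_3-\xi^1\sigma_1)\\
Y_0&0&iT&i(\xi^0+p\,\xi^1\sigma_1+q\,\xi^3\sigma_3)\\\hline
X_1&q\,\xi^2\sigma_3&iO_1&i\xi^0\sigma_1+ip\,\xi^1+q\,\xi^2\sigma_3\\
Y_1&\xi^1+p\,\xi^0\sigma_1&O_1&(1+p)(\xi^1+\xi^0\sigma_1)\\\hline
X_2&p\,\xi^3\sigma_1-q\,\xi^1\sigma_3&O_2&(p-q)(\xi^1\sigma_3+\xi^3\sigma_1)\\
Y_2&\xi^2&-iO_2&\xi^2-ip\,\xi^1\sigma_3+iq\,\xi^3\sigma_1\\\hline
X_3&-p\,\xi^2\sigma_1&iO_3&i\xi^0\sigma_3+iq\,\xi^3-p\,\xi^2\sigma_1\\
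Y_3&\xi^3+q\,\xi^0\sigma_3&O_3&(1+q)(\xi^3+\xi^0\sigma_3)
\end{array}
\end{equation}
Every entry in the last column satisfies \eqref{admissible}, because $p+q=1$. The vector $X_2$ vanishes at the axially symmetric monopole $p=q$. We therefore write $X_2=(p-q)\hat X_2$, where $\hat X_2=[\xi^1\sigma_3+\xi^3\sigma_1]$ is a real tangent vector for all $q$.

\subsection{The $L^2$ metric}
On the sphere at infinity
\begin{equation}
T(1,\ell)^{-1}=\frac{1-p\,\ell_1\sigma_1-q\,\ell_3\sigma_3}{Q},\qquad Q=1-p^2\ell_1^2-q^2\ell_3^2 .
\end{equation}
Any block symmetric $S$ can be expanded as $S(\xi)=\sum s_{\mu k}\,\xi^\mu\sigma_k$ with $k\in\{0,1,3\}$. The cross terms between different $\sigma_k$ in \eqref{boundary2} are odd in $\ell_1$ or $\ell_3$ and drop out, so
\begin{equation}\label{diagonal}
g(u_S,u_S)=\sum_{k=0,1,3}I_k\,\big(s_{1k}^2+s_{2k}^2+s_{3k}^2-s_{0k}^2\big),
\end{equation}
where $I_k=\frac14\int_{S^2}\tr\big(\sigma_kT(1,\ell)^{-1}\big)^2$. Explicitly,
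\begin{equation}\label{Ik}
I_0=\int_{S^2}\frac{1+p^2\ell_1^2+q^2\ell_3^2}{2Q^2},\quad
I_1=\int_{S^2}\frac{1+p^2\ell_1^2-q^2\ell_3^2}{2Q^2},\quad
I_3=\int_{S^2}\frac{1-p^2\ell_1^2+q^2\ell_3^2}{2Q^2}.
\end{equation}
By \eqref{Y0} and \eqref{energy} these satisfy
\begin{equation}\label{sumrule}
I_0-p^2I_1-q^2I_3=2\pi .
\end{equation}

The four pairs of rows in \eqref{table} involve disjoint sets of monomials $\xi^\mu\sigma_k$, so they are mutually orthogonal. In particular the zero modes for $X_j$ and $Y_j$ are already the lifts specified in Section \ref{definition}. The zero mode for $X_0$ has product $ip^2x_0(qI_3-pI_1)$ with $Y_0$, and we obtain its lift by subtracting the component along $Y_0$. We can now read off the metric from \eqref{diagonal}:
\begin{equation}\label{metric}
\begin{aligned}
g(X_0,X_0)&=p^4x_0^2\Big(I_1+I_3+\frac{(qI_3-pI_1)^2}{2\pi}\Big),& g(Y_0,Y_0)&=2\pi,\\
g(X_1,X_1)&=I_1+q^2I_3-p^2I_0,& g(Y_1,Y_1)&=(1+p)^2(I_0-I_1),\\
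g(X_2,X_2)&=(q-p)^2(I_1+I_3),& g(Y_2,Y_2)&=I_0-q^2I_1-p^2I_3,\\
g(X_3,X_3)&=I_3+p^2I_1-q^2I_0,& g(Y_3,Y_3)&=(1+q)^2(I_0-I_3),\\
g(X_1,Y_1)&=i(1+p)(pI_0-I_1),& g(X_3,Y_3)&=i(1+q)(qI_0-I_3),\\
g(X_2,Y_2)&=i(p-q)(qI_1-pI_3).
\end{aligned}
\end{equation}
All other products vanish. Those involving $\hat X_2$ are obtained by removing the factors $p-q$, and remain valid at $p=q$.

\subsection{Evaluating the integrals}
Let
\begin{equation}
\varphi=\arccos p,\qquad m=\frac{q^2-p^2}{q^2(1-p^2)}=\frac{(x_0^2-3)(x_0^2+1)^3}{(x_0^2+3)(x_0^2-1)^3},\qquad\kappa=\frac{2\pi}{q\sqrt{1-p^2}},
\end{equation}
and let $\cK=K(m)-F(\varphi,m)$ and $\cE=E(m)-E(\varphi,m)$ be the Legendre integrals of the first and second kinds over $[\varphi,\pi/2]$. On the hemisphere $\ell_1\ge0$ we put $p\,\ell_1=\cos\vartheta$ and let $\psi$ be the angle in the $(\ell_2,\ell_3)$-plane. Then
\begin{equation}
Q=\sin^2\vartheta\,\cos^2\psi+\frac{q^2(1-p^2)}{p^2}(1-m\sin^2\vartheta)\sin^2\psi,\qquad\dd^2\ell=\frac{\sin\vartheta}p\,\dd\vartheta\,\dd\psi .
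\end{equation}
The integral of $1/Q$ over $\psi$ is $2\pi$ divided by the square root of the product of the two coefficients. So for any continuous function $w$,
\begin{equation}\label{legendre}
\int_{S^2}\frac{w(p^2\ell_1^2)}{2Q}=\kappa\int_\varphi^{\pi/2}\frac{w(\cos^2\vartheta)\,\dd\vartheta}{\sqrt{1-m\sin^2\vartheta}} .
\end{equation}
In particular
\begin{equation}\label{first}
I_1+I_3-I_0=\int_{S^2}\frac1{2Q}=\kappa\cK .
\end{equation}

For a second relation, extend $Q$ to $\R^3$ as the quadratic form $(1-p^2)\ell_1^2+\ell_2^2+(1-q^2)\ell_3^2$. The vector field $\ell_1|\ell|^{-1}Q^{-1}\,\partial/\partial\ell_1$ is homogeneous of degree $-2$, so it has the same flux through all spheres centred at the origin. Its divergence therefore integrates to zero over $S^2$, that is
\begin{equation}\label{parts}
\int_{S^2}\frac{1-\ell_1^2}{Q}=2(1-p^2)\int_{S^2}\frac{\ell_1^2}{Q^2}.
\end{equation}
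The numerator of $I_1$ is $Q+2p^2\ell_1^2$, so \eqref{parts} and \eqref{legendre} give
\begin{equation}\label{second}
I_1=\frac1{1-p^2}\int_{S^2}\frac{1-p^2\ell_1^2}{2Q}=\frac{\kappa}{1-p^2}\int_\varphi^{\pi/2}\frac{\sin^2\vartheta\,\dd\vartheta}{\sqrt{1-m\sin^2\vartheta}}=\frac{\kappa\,(\cK-\cE)}{m(1-p^2)} .
\end{equation}
Solving the linear equations \eqref{sumrule}, \eqref{first}, \eqref{second} we arrive at
\begin{equation}\label{elliptic}
I_0=\frac{2\pi+\kappa q^2\cE}{1-q^2},\qquad I_1=\frac{\kappa q^2(\cK-\cE)}{q-p},\qquad I_3=I_0-I_1+\kappa\cK ,
\end{equation}
where $I_1$ is understood as a limit when $p=q$. Together with \eqref{metric}, this expresses the $L^2$ metric in terms of elementary functions and elliptic integrals.

\subsection{Positivity}
We claim that all eight diagonal entries are positive in the system
\begin{equation}\label{basis}
X_0,\;Y_0,\quad X_1,\;Y_1,\quad\hat X_2,\;Y_2,\quad X_3,\;Y_3 .
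\end{equation}
For $X_0$, $Y_0$, $\hat X_2$, $Y_1$ and $Y_3$ this is clear, because $I_1+I_3$, $I_0-I_1$ and $I_0-I_3$ have non-negative integrands. For the other three we use \eqref{sumrule} to write
\begin{equation}\label{rewritten}
\begin{gathered}
g(X_1,X_1)=(1-p^2)(I_0+I_1)-2\pi,\qquad g(X_3,X_3)=(1-q^2)(I_0+I_3)-2\pi,\\
g(Y_2,Y_2)=2\pi+(q^2-p^2)(I_3-I_1).
\end{gathered}
\end{equation}
Since $Q\le1-q^2\ell_3^2$,
\begin{equation}
I_0+I_3=\int_{S^2}\frac{1+q^2\ell_3^2}{Q^2}\ge4\pi\int_0^1\frac{1+q^2t^2}{(1-q^2t^2)^2}\,\dd t=\frac{4\pi}{1-q^2},
\end{equation}
so $g(X_3,X_3)\ge2\pi$. In the same way $g(X_1,X_1)\ge2\pi$. Finally $I_3-I_1\ge p^2\int(\ell_3^2-\ell_1^2)/Q^2$. This integral is non-negative, because swapping $\ell_1$ and $\ell_3$ changes $Q$ by $(q^2-p^2)(\ell_3^2-\ell_1^2)$, so the larger weight $Q^{-2}$ goes with the positive value of $\ell_3^2-\ell_1^2$. Hence $g(Y_2,Y_2)\ge2\pi$, and the claim is proved.

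The matrix of $g$ in the system \eqref{basis} thus consists of four $2\times2$ blocks, each with positive diagonal and imaginary off-diagonal entries. Every block has positive determinant. So the eight real vectors \eqref{basis} are a basis of $T\cM^f$, the form $g$ is non-degenerate, and its real part is positive definite. It is nowhere real, since by \eqref{first}
\begin{equation}
\frac{g(X_1,Y_1)}{1+p}+\frac{g(X_3,Y_3)}{1+q}=-i\kappa\cK\neq0 .
\end{equation}
The tangent space to $\cM^I$ is spanned by $X_0,X_1,\hat X_2,X_3$; at $p=q$ this follows by continuity. On these vectors $g$ is diagonal and positive, so it restricts to a Riemannian metric on $\cM^I$. This completes the proof of the main result.

\section{Asymptotics}\label{asymptotics}
Large separation corresponds to $x_0\to\infty$, that is $p\sim2/x_0^2\to0$. The bound $Q\ge(1-p^2)(1-q^2\ell_3^2)$ shows that $\int1/Q=O(\log x_0)$. From \eqref{second}, \eqref{parts} and \eqref{sumrule} we then obtain in turn
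\begin{equation}
I_1=O(\log x_0),\qquad I_0-I_3=O(p^2\log x_0),\qquad I_3=\frac\pi p+O(1).
\end{equation}
Inserting these in \eqref{metric} and \eqref{rewritten}, we see that $g(X_0,X_0)\sim2\pi/x_0^2$. The diagonal entries for $X_1,X_2,Y_1,Y_2$ are all asymptotic to $\pi x_0^2/2$, while $g(X_1,Y_1)$ and $g(X_2,Y_2)$ are only $O(\log x_0)$. The entries $g(X_3,X_3)$, $g(X_3,Y_3)$, $g(Y_3,Y_3)$ tend to $2\pi$, $-2\pi i$, $0$. So if $\eta_j,\tau_j,\tau_0$ are dual to $X_j,Y_j,Y_0$, the leading form of the metric is
\begin{equation}\label{asymptotic}
2\pi\frac{\dd x_0^2}{x_0^2}+\frac{\pi x_0^2}2\big(\eta_1^2+\eta_2^2+\tau_1^2+\tau_2^2\big)+2\pi\tau_3^2+2\pi(\eta_3-i\tau_3)^2+2\pi\tau_0^2 .
\end{equation}
Up to complex conjugation, this is the Kaluza--Klein metric over $H^3\times H^3$ found in \cite[Section 5]{fh26}. The comparisons with point particle models made there start from this leading form, and we do not repeat them.

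\section{Conclusions}\label{conclusions}
We have rederived the $L^2$ metric for hyperbolic 2-monopoles of mass $\frac12$ from two pointwise identities and one application of the divergence theorem. The gauge fixing condition became the linear equation \eqref{admissible}, and the metric became the diagonal form \eqref{diagonal}.

Section \ref{zeromodes} applies to any charge, so the same method should give the metric for other families, such as the symmetric 3-monopoles. The denominator in \eqref{boundary} is a power of $\det T$, and the zero set of $\det T$ on the complexified sphere at infinity is the spectral curve \cite{sutcliffe21}. This suggests why the spectral curve was found in \cite{fh26} to underlie the elliptic integrals. It would be interesting to know whether a formula like \eqref{boundary} exists for higher masses, and whether the real part of $g$ is always positive.

\appendix
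\section{JNR monopoles}\label{jnr}
Here we verify \eqref{x0}, using the well-known ADHM form of the JNR ansatz \cite{jnr,bcs}. Given poles $z_i\in\C$ and weights $\lambda_i$, $i=1,2,3$, identify $\R^2$ with the plane $w_1+w_2+w_3=0$ in $\R^3$ and set
\begin{equation}
(\alpha_1w)_i=\frac{w_i}{\lambda_i},\qquad(\alpha_2w)_i=-\frac{\bar z_iw_i}{\lambda_i},\qquad
\mathbf q_i=\begin{pmatrix}\zeta&\bar z-\bar z_i\\z_i-z&\bar\zeta\end{pmatrix}.
\end{equation}
After reordering its rows, \eqref{standard} sends $w$ to the column of quaternions $w_i\mathbf q_i/\lambda_i$. The kernel of its adjoint is framed by the column $f^{-1/2}\lambda_i\mathbf q_i/|\mathbf q_i|^2$, where $f=\sum_i\lambda_i^2/|\mathbf q_i|^2$ and $|\mathbf q_i|^2=|z-z_i|^2+\rho^2$. The connection in this frame is $f^{-1}\sum_i\lambda_i^2|\mathbf q_i|^{-4}\operatorname{Im}(\mathbf q_i^\dagger\dd\mathbf q_i)$, which is the JNR connection of $f$.

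The reference monopole of \cite{fh26} has poles $x_0,-x_0,0$ and weights $\lambda_1^2=\lambda_2^2=\frac12(x_0^4-1)$, $\lambda_3=1$. Put $w=(v_1/x_0-v_2,\;v_1/x_0+v_2,\;-2v_1/x_0)$ and $r^2=|z|^2+\rho^2$. Then
\begin{equation}
v^TT(\xi)v=\frac1{2\rho}\sum_i\frac{w_i^2|\mathbf q_i|^2}{\lambda_i^2}=\frac{(x_0^2r^2+1)v_1^2+4x\,v_1v_2+(r^2+x_0^2)v_2^2}{\lambda_1^2\,\rho}.
\end{equation}
By \eqref{halfspace}, $T(\xi)$ is a positive multiple of $(x_0^2+1)\xi^0+2\xi^1\sigma_1+(x_0^2-1)\xi^3\sigma_3$, as required.

\section{Comparison with the formulae of Franchetti--Harland}\label{comparison}
The result of \cite{fh26} is written in terms of two spinor pairings $\omega_1=\omega(\nu,\mathcal I(\bar\nu))$ and $\omega_2=\omega(\nu,F\cdot\psi)$. With $s=x_0^2$, and the same $\cK$ and $\cE$ as ours, their values are
\begin{equation}\label{omegas}
\begin{aligned}
\omega_1&=\frac{8\pi(s+1)}{s^2(s-3)}\sqrt{\frac{s-1}{s+3}}\,\big[4\cK-(s-1)^2\cE\big],\\
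\omega_2&=\frac{2\pi i(s^2-1)}{s^2}+\frac{2\pi i}{s^2(s-3)}\sqrt{\frac{s-1}{s+3}}\,\big[8s\,\cK-(s-1)(s^2+3)\cE\big].
\end{aligned}
\end{equation}
On the other hand, \eqref{elliptic} gives
\begin{equation}
\begin{aligned}
W_1&:=I_0-I_3=\frac{\kappa(p^2\cK-q^2\cE)}{q-p},\\
W_2&:=I_0-qI_3=\frac{2\pi}{1+q}+\frac{\kappa q}{q-p}\Big(p^2\cK-\frac{q(1-pq)}{1+q}\,\cE\Big).
\end{aligned}
\end{equation}
Substituting \eqref{x0} shows that $\omega_1=16q^2W_1/(1+q)^2$ and $\omega_2=4iqW_2/(1+q)$. In these variables the products listed in \cite[Section 4.3]{fh26}, which we denote by $g'$, are $g'(Y_0,Y_0)=2\pi$ and
\begin{equation}
\begin{aligned}
g'(X_0,X_0)&=p^2x_0^2\big[W_2^2/2\pi-W_1\big],\\
g'(X_1,X_1)&=p^{-2}\big[-2\pi-q^2(1+p)^2W_1+2q(1+p)W_2\big],\\
g'(X_2,X_2)&=p^{-2}(q-p)^2\big[-2\pi-W_1+2W_2\big],\\
g'(X_3,X_3)&=-2\pi-(1+q)^2W_1+2(1+q)W_2,\\
g'(Y_1,Y_1)&=p^{-2}(1+p)^2\big[2\pi+q^2W_1-2qW_2\big],\\
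g'(Y_2,Y_2)&=p^{-2}\big[2\pi q^2+(q-p)^2W_1-2q(q-p)W_2\big],\\
g'(Y_3,Y_3)&=(1+q)^2W_1,\\
g'(X_1,Y_1)&=ip^{-2}(1+p)\big[-2\pi-q^2(1+p)W_1+q(2+p)W_2\big],\\
g'(X_2,Y_2)&=ip^{-2}(q-p)\big[-2\pi q-(q-p)W_1+(2q-p)W_2\big],\\
g'(X_3,Y_3)&=i(1+q)\big[W_2-(1+q)W_1\big].
\end{aligned}
\end{equation}
Using \eqref{sumrule} and $p+q=1$, each of these reduces to the complex conjugate of the corresponding entry of \eqref{metric}. So $g'=\bar g$ is the $L^2$ metric for the gauge fixing condition with $+2i\phi$ on the right.

In \cite{fh26} the form $g'$ is attributed to the sign $-2i\phi$, so we give an independent check of our sign. For a Killing vector field $V$ the pair $(a,\phi)=(\iota_VF,\iota_V\dd^A\Phi)$ has $*a=\dd^A\Phi\wedge V^\flat$, and hence
\begin{equation}
*\dd^A{*a}+[\Phi,\phi]=-\langle*\dd V^\flat,\dd^A\Phi\rangle .
\end{equation}
For the orientation $\dd x\wedge\dd y\wedge\dd\rho$, which is also the one used in \cite[Appendix A]{fh26}, we have $*\dd X_j^\flat=2Y_j^\flat$ and $*\dd Y_j^\flat=-2X_j^\flat$. So this pair solves \eqref{gaugefixing} for $V=X_j-iY_j$, in agreement with \eqref{table}, where the added terms cancel in exactly these combinations. The zero modes of this type in \cite{fh26} have $V=X_j+iY_j$, which solves the condition with $+2i\phi$. The difference affects only the labelling of the two conjugate forms.

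\end{document}
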